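\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pos}{\RR^{n+1}_{>0}}
\DeclareMathOperator{\im}{im}

\title{Rational Maximum Likelihood Estimators\\ by Elementary Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duarte, Marigliano and Sturmfels described the discrete statistical models
with rational maximum likelihood estimator in terms of Horn maps and dual
toric varieties. Their proof relies on Huh's classification of complex
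varieties of maximum likelihood degree one. We give a short proof that needs
only calculus and unique factorization of polynomials. Its core is a formula
for the log-likelihood gap between the Horn estimate and any other point of
the model, as an integral of Kullback--Leibler divergences along a ray.
\end{abstract}

\section{Introduction}

Let $\Delta_n$ be the set of positive vectors $p=(p_0,\ldots,p_n)$ with
coordinate sum one. A \emph{discrete statistical model} is a nonempty set
$\M\subseteq\Delta_n$. Each data vector $u\in\pos$ has a log-likelihood
function $\ell_u(p)=\sum_j u_j\log p_j$. If every $\ell_u$ has a unique
maximizer $\Phi(u)$ in $\M$, then $\Phi$ is the \emph{maximum likelihood
estimator} (MLE) of $\M$. By Gibbs' inequality, the \emph{Kullback--Leibler
divergence}
\[
D(p\,\|\,q)\,=\,\ell_p(p)-\ell_p(q),\qquad p,q\in\Delta_n,
\]
is positive unless $p=q$. So $\Phi$ fixes each point of $\M$, and $\M$ is the
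image of $\Phi$.

For some models, $\Phi$ is a rational function. A classical instance is the
Hardy--Weinberg curve, which consists of the points
$(s^2,\,2s(1-s),\,(1-s)^2)$ with $0<s<1$. Writing $|u|$ for the sum of the
data, its MLE is
\begin{equation}\label{eq:HW}
\Phi(u)\,=\,\biggl(\frac{(2u_0+u_1)^2}{4|u|^2},\;
\frac{2(2u_0+u_1)(u_1+2u_2)}{4|u|^2},\;
\frac{(u_1+2u_2)^2}{4|u|^2}\biggr).
\end{equation}
All factors are linear, and the coefficients of each factor reappear as its
exponents. Maps of this shape go back to Horn \cite{Horn}, and Kapranov
\cite{Kap} related them to $A$-discriminants. Huh \cite{Huh} proved that they
parametrize exactly the complex varieties of maximum likelihood degree one.
Duarte, Marigliano and Sturmfels \cite{DMS} then obtained the corresponding
result for statistical models. It is Theorem~\ref{thm:main} below.

The proof in \cite{DMS} is the only one we know. It calls on both main
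theorems of \cite{Huh}, and through them on the variety of critical points,
on generic smoothness, and on the uniformization of discriminants
\cite[Theorem~9.3.3]{GKZ}. These are needed to show that a Horn map is the MLE
of its image, which is inferred from uniqueness of the complex critical point,
and to control the image of the dual toric variety.

We replace all of this by two computations on straight lines. The first shows
that a Horn map $\varphi$ fixes each point $p$ of its image, and it also
takes care of the dual toric variety. The second gives the identity
\begin{equation}\label{eq:gap}
\ell_u(\varphi(u))-\ell_u(p)\;=\;\int_0^\infty
D\bigl(p\,\|\,\varphi(u+tp)\bigr)\,dt .
\end{equation}
From \eqref{eq:gap} one reads off that $\varphi(u)$ is the unique global
maximizer. No critical points are counted, and no result of the papers above
is assumed.

Several ingredients are borrowed. Lemma~\ref{lem:horn} is a shortened real
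version of the factorization argument of Horn, Kapranov and Huh
\cite[Lemma~16]{Huh}, and its step on signs follows
\cite[Proposition~23]{DMS}. The gradient formula in the proof of
Proposition~\ref{prop:gap} appears in the proof of \cite[Lemma~15]{Huh}. The
comparison of vanishing orders in Lemma~\ref{lem:lines} comes from the work of
Gordan and Noether on forms with zero Hessian \cite{GN}; see
\cite[Lemma~2.1]{dB}. Integrating along rays is the method of characteristics,
as used for eikonal equations \cite{CC}. Our contribution is the identity
\eqref{eq:gap} and the use of these ideas to bypass the complex geometry.

Section~2 states the theorem and explains its terms. Section~3 contains the
factorization lemma and the two computations. The theorem is deduced in
Section~4. In Section~5, which is not part of the proof, we count the orthants
that can serve in the theorem.

\section{How to Read the Theorem}

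A model has \emph{rational MLE} if there are rational functions in
$\RR(u_0,\ldots,u_n)$ that agree with the coordinates of $\Phi$ at all positive
vectors where they are defined.

\begin{theorem}[{\cite[Theorem~1]{DMS}}]\label{thm:main}
Let $\M\subseteq\Delta_n$ be a model with MLE $\Phi$. Each of these conditions
implies the other two:
\begin{itemize}
\item[(1)] $\M$ has \textbf{rational MLE}.
\item[(2)] $\M=\varphi_{(H,\lambda)}(\pos)$ for some \textbf{Horn pair}
$(H,\lambda)$.
\item[(3)] $\M=\phi_{(\Delta,\mathbf m)}(Y^*_{A,\sigma})$ for some
\textbf{discriminantal triple} $(A,\Delta,\mathbf m)$ and a single orthant
$Y^*_{A,\sigma}$ of the dual toric variety.
\end{itemize}
In (3) one may take the orthant that contains $H(\pos)$. When the conditions
hold, we have
\begin{equation}\label{eq:three}
\Phi\,=\,\varphi_{(H,\lambda)}\,=\,\phi_{(\Delta,\mathbf m)}\circ H
\qquad\text{on }\pos .
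\end{equation}
\end{theorem}

\begin{example}
For the Hardy--Weinberg curve, the objects in the theorem are
\[
H=\begin{pmatrix}2&1&0\\0&1&2\\-2&-2&-2\end{pmatrix},\quad
\lambda=(1,2,1),\quad A=(1\;\,1\;\,1),\quad
\Delta=x_3^2-(x_1+x_2)^2,\quad \mathbf m=x_3^2 .
\]
Here $Y_A^*$ is the line $x_1+x_2+x_3=0$, and the orthant is its segment with
signs $(+,+,-)$. The monomial map is
$x\mapsto(x_1^2,\,2x_1x_2,\,x_2^2)/x_3^2$. Substituting $x=Hu$ returns
\eqref{eq:HW}.
\end{example}

We begin with the terms in part (2). Write $\RR^*=\RR\setminus\{0\}$ and
$x^w=\prod_i x_i^{w_i}$, and let $*$ denote the entrywise product of vectors.
Fix $\lambda\in(\RR^*)^{n+1}$ and an integer $m\times(n{+}1)$ matrix
$H=(h_{ij})$ whose columns $h_0,\ldots,h_n$ each have sum zero. We set
\[
\psi(x)=\bigl(\lambda_0x^{h_0},\ldots,\lambda_nx^{h_n}\bigr)
\qquad\text{and}\qquad
\varphi(u)=\varphi_{(H,\lambda)}(u)=\psi(Hu).
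\]
Both maps are homogeneous of degree zero. A zero row of $H$ contributes the
factor $1$ to $\varphi$.

\begin{definition}
We call $(H,\lambda)$ a \emph{Horn pair}, and $\varphi$ its \emph{Horn map},
if the rational map $\varphi$ is defined on all of $\pos$ and sends it into
$\Delta_n$. The pair is \emph{regular} if $Hu\in(\RR^*)^m$ for all $u\in\pos$.
Equivalently, no row of $H$ is zero or has entries of both signs. In that case
the sign vector $\sigma_H$ of $Hu$ does not depend on $u\in\pos$.
\end{definition}

We turn to part (3). Let $A$ be an integer $r\times m$ matrix of rank $r$, with
columns $a_1,\ldots,a_m$, whose row span contains $(1,\ldots,1)$. Its toric
variety $Y_A$ is parametrized by $t^A=(t^{a_1},\ldots,t^{a_m})$. The
\emph{dual toric variety} $Y_A^*\subset\RR\PP^{m-1}$ is the Zariski closure of
the set of those $x$ for which $\sum_i x_it^{a_i}$ vanishes, together with its
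partial derivatives, at some $t\in(\RR^*)^r$. We represent projective points
by vectors. For $\sigma\in\{\pm1\}^m$, the \emph{orthant} $Y^*_{A,\sigma}$
consists of the $x\in Y_A^*$ with $\sigma_ix_i>0$ for all $i$. The
\emph{$A$-degree} of $x^v$ is $Av$, and a Laurent polynomial is
\emph{$A$-homogeneous} if all its terms have the same $A$-degree.

\begin{definition}
Let $\Delta$ be an $A$-homogeneous polynomial with $n+2$ terms that vanishes on
$Y_A^*$, and let $\mathbf m$ be one of its terms. Define $(H,\lambda)$ by
\begin{equation}\label{eq:Delta}
\Delta\,=\,\mathbf m\cdot\Bigl(1-\sum_{j=0}^n\lambda_jx^{h_j}\Bigr).
\end{equation}
If this is a Horn pair, then $(A,\Delta,\mathbf m)$ is a \emph{discriminantal
triple}. Its \emph{monomial map} $\phi_{(\Delta,\mathbf m)}$ is
$\psi\colon(\RR^*)^m\to\RR^{n+1}$.
\end{definition}

Two points of interpretation need mention. First, the Horn pair of a triple is
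understood to be regular. This is implicit in \cite{DMS}: otherwise the
composition in \eqref{eq:three} is not defined on all of $\pos$, and the
orthant used there, namely the one containing $H(\pos)$, does not exist. The
pairs in part (2) need not be regular. Second, \cite{DMS} speaks of ``precisely
one orthant''. This means that $\M$ is the image of a single orthant. It cannot
mean that no other orthant has the same image, as Section~5 shows.

\section{Straight Lines}

We start from the \emph{likelihood equations} for a rational map $\varphi$:
\begin{equation}\label{eq:E}
\sum_{j=0}^n u_j\,\frac{\partial_k\varphi_j(u)}{\varphi_j(u)}\,=\,0
\qquad\text{for }k=0,\ldots,n .
\end{equation}

\begin{lemma}\label{lem:horn}
Every Horn map satisfies \eqref{eq:E}. Conversely, let $\varphi$ be a real
rational map that satisfies \eqref{eq:E} and takes values in $\Delta_n$
wherever it is defined on $\pos$. Then $\varphi$ is the Horn map of a regular
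Horn pair whose columns $h_j$ are distinct and nonzero.
\end{lemma}

\begin{proof}
Suppose that $\varphi_j=\lambda_j\prod_i f_i^{h_{ij}}$ with nonzero polynomials
$f_i$, and put $g_i=\sum_jh_{ij}u_j$. Then \eqref{eq:E} reads
\begin{equation}\label{eq:E2}
\sum_i g_i\,\frac{\partial_kf_i}{f_i}\,=\,0\qquad\text{for }k=0,\ldots,n .
\end{equation}
If $f_i=g_i$ for all $i$, then the left side is the column sum $\sum_ih_{ik}$.
This proves the first claim.

For the converse, let the $f_i$ be the pairwise non-proportional irreducible
factors in $\RR[u]$ of the reduced numerators and denominators of the
$\varphi_j$. Then each $g_i$ is a nonzero linear form. Fix $i$, and pick $k$
with $\partial_kf_i\ne0$. Clearing denominators in \eqref{eq:E2} shows that
$f_i$ divides $g_i\,\partial_kf_i$. It does not divide $\partial_kf_i$, which
has lower degree, so it divides $g_i$. After rescaling the $\lambda_j$, we may
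assume that $f_i=g_i$ for all $i$. Now \eqref{eq:E2} says that the columns of
$H=(h_{ij})$ have sum zero.

Suppose that row $i$ has entries of both signs. Then $g_i$ vanishes at some
positive vector where none of the other forms does. If $h_{ij}<0$, then
$\varphi_j$ is unbounded near that vector, contrary to $0<\varphi_j\le1$. Hence
$\varphi$ is defined on all of $\pos$, and $(H,\lambda)$ is a regular Horn pair.

Finally, append the two rows $\pm(1,2,\ldots,n+1)$ to $H$, and multiply
$\lambda_j$ by $(-1)^{j+1}$. This preserves $\varphi$ and regularity, and it
makes the columns distinct and nonzero.
\end{proof}

Our first computation takes place on a line in $\RR^m$. For a linear subspace
$L\subseteq\RR^m$ we write $L^\times=L\cap(\RR^*)^m$.

\begin{lemma}\label{lem:lines}
Let $(H,\lambda)$ be a regular Horn pair, and let $L\supseteq\im H$ be a linear
subspace such that $\sum_j\psi_j=1$ on $L^\times$. If $x\in L^\times$ and
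$p=\psi(x)$ is positive, then
\[
x^w\,=\,(Hp)^w\qquad\text{for all }w\in L\cap\ZZ^m .
\]
In particular, $\varphi(p)=p$.
\end{lemma}

\begin{proof}
Differentiating $\sum_j\psi_j=1$ at a point $z\in L^\times$ in a direction
$w\in L$ gives
\begin{equation}\label{eq:tangent}
\sum_{i=1}^m \frac{w_i}{z_i}\,\bigl(H\psi(z)\bigr)_i\,=\,0 .
\end{equation}
Consider the line $z(t)=x+tHp$ in $L$, and put $q(t)=\psi(z(t))-p$. For
$w\in L\cap\ZZ^m$ and small $t$, the chain rule and \eqref{eq:tangent} yield
\begin{equation}\label{eq:ode}
\frac{d}{dt}\,z(t)^w\;=\;z(t)^w\sum_{i=1}^m\frac{w_i}{z_i(t)}\,(Hp)_i
\;=\;-\,z(t)^w\sum_{i=1}^m\frac{w_i}{z_i(t)}\,\bigl(Hq(t)\bigr)_i .
\end{equation}
Taking $w=h_0,\ldots,h_n$, we obtain $q'(t)=B(t)\,q(t)$ for a matrix $B(t)$ of
rational functions with no pole at $0$. Also $q(0)=0$. If $q$ vanished at $0$
to finite order $k\geq1$, then $q'$ would have order $k-1$, while $Bq$ has
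order at least $k$. Hence $q$ is identically zero.

By \eqref{eq:ode}, each rational function $z(t)^w$ is therefore constant, with
value $x^w$. Since $Hp$ has no zero entry, its leading term as $t\to\infty$ is
$(Hp)^w\,t^{w_1+\cdots+w_m}$. Thus $x^w=(Hp)^w$. The case $w=h_j$ says that
$p_j=\varphi_j(p)$.
\end{proof}

The second computation takes place on a ray of data vectors.

\begin{proposition}\label{prop:gap}
Let $\varphi$ be a Horn map. The identity \eqref{eq:gap} holds for all
$u\in\pos$ and all $p\in\varphi(\pos)$. Consequently, $\varphi$ is the MLE of
the model $\varphi(\pos)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:horn}, we may represent $\varphi$ by a regular Horn pair.
Lemma~\ref{lem:lines} with $L=\im H$ then gives $\varphi(p)=p$. The function
\[
G(v)\,=\,\ell_v(\varphi(v))-\ell_v(p)\,=\,
\sum_{j=0}^n v_j\log\frac{\varphi_j(v)}{p_j}
\]
is smooth on $\pos$ and homogeneous of degree one. By \eqref{eq:E}, we have
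$\partial_kG(v)=\log(\varphi_k(v)/p_k)$. Therefore
\[
\frac{d}{dt}\,G(u+tp)\,=\,-D\bigl(p\,\|\,\varphi(u+tp)\bigr).
\]
Since $\varphi(p)=p$, both $G$ and its gradient vanish at $p$. It follows that
$G(u+tp)=t\,G(p+u/t)$ tends to $0$ as $t\to\infty$. Integration over
$[0,\infty)$ gives \eqref{eq:gap}.

The integrand in \eqref{eq:gap} is continuous and nonnegative. It is positive
at $t=0$ unless $p=\varphi(u)$. So $\varphi(u)$ is the unique maximizer of
$\ell_u$ on $\varphi(\pos)$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Equivalence of (1) and (2)]
Assume (1). For each positive $u$, the function $v\mapsto\ell_u(\Phi(v))$ has a
maximum at $v=u$, because all values of $\Phi$ lie in $\M$. So the rational map
that represents $\Phi$ satisfies \eqref{eq:E} on a nonempty open set, and hence
identically. By Lemma~\ref{lem:horn} it is a Horn map. In particular it is
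defined on all of $\pos$, so it equals $\Phi$ there, and its image is $\M$.
Conversely, if (2) holds, then $\Phi=\varphi_{(H,\lambda)}$ by
Proposition~\ref{prop:gap}.
\end{proof}

For part (3) we need the equations of the dual toric variety. Given $A$, we set
\[
L=\ker A\qquad\text{and}\qquad
T=\{\,c\in(\RR^*)^m : c^w=1\text{ for all }w\in L\cap\ZZ^m\,\}.
\]

\begin{lemma}\label{lem:dual}
The variety $Y_A^*$ is the common zero set of the $A$-homogeneous polynomials
that vanish on $L$. Hence it contains $L$, and it is stable under $x\mapsto c*x$
for all $c\in T$.
\end{lemma}

\begin{proof}
The partial derivatives of $\sum_ix_it^{a_i}$ vanish at $t\in(\RR^*)^r$ if and
only if $A(t^A*x)=0$. The sum itself then vanishes, since $(1,\ldots,1)$ is in
the row span of $A$. Replacing $t$ by its inverse, we see that $Y_A^*$ is the
Zariski closure of $\{t^A*z: t\in(\RR^*)^r,\,z\in L\}$. Write a polynomial as
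$f=\sum_bf_b$, where $f_b$ is $A$-homogeneous of $A$-degree $b$. Then
$f(t^A*z)=\sum_bt^bf_b(z)$. This is zero for all $t$ and all $z\in L$ exactly
when every $f_b$ vanishes on $L$. Finally, if $c\in T$ and $x^v$ is a monomial
of $f_b$, then $f_b(c*x)=c^vf_b(x)$.
\end{proof}

\begin{proposition}\label{prop:orthant}
Let $(A,\Delta,\mathbf m)$ be a discriminantal triple with Horn map $\varphi$.
If $x\in Y^*_{A,\sigma}$ and $p=\psi(x)$ is positive, then $x=c*Hp$ for some
$c\in T$, and $\psi(Y^*_{A,\sigma})=\varphi(\pos)$. Such a point $x$ exists for
$\sigma=\sigma_H$.
\end{proposition}

\begin{proof}
As $\Delta$ is $A$-homogeneous, we have $AH=0$, so $\im H\subseteq L$. As
$\Delta$ vanishes on $Y_A^*$, which contains $L$, we have $\sum_j\psi_j=1$ on
$L^\times$. Thus Lemma~\ref{lem:lines} applies. For positive $u$, the point
$Hu$ lies in $Y^*_{A,\sigma_H}$, and $\psi(Hu)=\varphi(u)$ is positive. This
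proves the last claim. Note that the signs of $\psi(z)$ depend only on the
signs of $z$.

Split $w\in L\cap\ZZ^m$ into its positive and negative parts, $w=w^+-w^-$. The
Laurent polynomial
\[
f_w(z)\,=\,z^{w^+}\bigl(H\psi(z)\bigr)^{w^-}-\,z^{w^-}\bigl(H\psi(z)\bigr)^{w^+}
\]
is $A$-homogeneous, because $Aw^+=Aw^-$ and each $\psi_j$ has $A$-degree zero.
By Lemma~\ref{lem:lines}, it vanishes at all points of $L$ with sign vector
$\sigma_H$. These form a nonempty open subset of $L$. So, after multiplication
by a monomial, $f_w$ is an $A$-homogeneous polynomial that vanishes on $L$.
Lemma~\ref{lem:dual} gives $f_w(x)=0$, that is, $x^w=(Hp)^w$. Since $w$ was
arbitrary, $x=c*Hp$ with $c\in T$.

We have $c^{h_j}=1$ for all $j$, so $\psi(x)=\psi(Hp)=\varphi(p)$. The same
argument applies to every point of $Y^*_{A,\sigma}$, and hence
$\psi(Y^*_{A,\sigma})\subseteq\varphi(\pos)$. Conversely, let $u$ be positive.
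The point $c*Hu$ lies in $Y_A^*$ by Lemma~\ref{lem:dual}. It has the same signs
as $c*Hp=x$, and $\psi(c*Hu)=\varphi(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Equivalence of (2) and (3)]
Assume (2). By Lemma~\ref{lem:horn}, we may take $(H,\lambda)$ regular, with
distinct nonzero columns. Let the rows of $A$ be an integer basis of the left
kernel of $H$. Then $(1,\ldots,1)$ is in the row span of $A$, and $L=\im H$.
Define $\Delta$ by \eqref{eq:Delta}, where $\mathbf m$ is a monomial that clears
the denominators. This polynomial has $n+2$ terms, and it is $A$-homogeneous.
Since $\sum_j\varphi_j=1$, it vanishes on the open subset $H(\pos)$ of $L$,
hence on $L$, and hence on $Y_A^*$ by Lemma~\ref{lem:dual}. So
$(A,\Delta,\mathbf m)$ is a discriminantal triple. Proposition~\ref{prop:orthant}
gives $\M=\psi(Y^*_{A,\sigma_H})$.

Assume (3), for any sign vector $\sigma$. Since $\M$ is a nonempty subset of
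$\Delta_n$, the map $\psi$ is positive at some point of $Y^*_{A,\sigma}$.
Proposition~\ref{prop:orthant} gives $\M=\varphi(\pos)$, which is (2). It also
shows that $\sigma$ may be replaced by $\sigma_H$.

In \eqref{eq:three}, the first equality is Proposition~\ref{prop:gap}, and the
second is the definition of $\varphi$.
\end{proof}

\section{Counting Orthants}

Proposition~\ref{prop:orthant} also tells us in what sense the orthant in
part (3) is unique.

\begin{corollary}
Let $(A,\Delta,\mathbf m)$ be a discriminantal triple, where $A$ has rank $r$.
The orthant $Y^*_{A,\sigma}$ is mapped onto the model $\varphi(\pos)$ if and
only if $\sigma*\sigma_H\in T$. There are $2^{r-1}$ such orthants in
$\RR\PP^{m-1}$.
\end{corollary}

\begin{proof}
If the orthant is mapped onto the model, then it contains a point $c*Hp$ with
$c\in T$ and $p$ positive. The sign vector of $c$ is $\sigma*\sigma_H$, and it
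lies in $T$. Conversely, if $\tau=\sigma*\sigma_H$ lies in $T$, then $\tau*Hu$
is a point of $Y^*_{A,\sigma}$ with positive image, for any positive $u$. So
Proposition~\ref{prop:orthant} applies. The lattice $L\cap\ZZ^m$ is saturated of
rank $m-r$, so its reduction modulo $2$ has dimension $m-r$. Hence $T$ contains
$2^r$ sign vectors. They come in opposite pairs, and each pair defines one
projective orthant.
\end{proof}

\begin{example}
Let $\M\subset\Delta_3$ be the surface of independent $2\times2$ tables. Its
MLE has five distinct linear factors: two row sums, two column sums, and the
total. So every discriminantal triple for $\M$ has $m\ge5$. Suppose that such a
triple had $r=1$. Then $L$ would be a hyperplane, and $T$ would consist of the
constant vectors. By Proposition~\ref{prop:orthant}, an open subset of $L$
would lie in the cone over $H(\M)$, which has dimension at most three. This
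forces $m\le4$, a contradiction. Thus every triple for $\M$ has $r\ge2$, and at
least two of its orthants are mapped onto $\M$. Uniqueness up to the sign
changes in $T$ is the most that can hold.
\end{example}

\begin{thebibliography}{9}
\small

\bibitem{dB}
M.~de Bondt, \emph{Homogeneous quasi-translations in dimension 5},
arXiv:1501.04845.

\bibitem{CC}
L.~A.~Caffarelli and M.~G.~Crandall, \emph{Distance functions and almost global
solutions of eikonal equations}, Comm. Partial Differential Equations
\textbf{35} (2010), 391--414.

\bibitem{DMS}
E.~Duarte, O.~Marigliano and B.~Sturmfels, \emph{Discrete statistical models
with rational maximum likelihood estimator}, Bernoulli \textbf{27} (2021),
135--154; arXiv:1903.06110.

\bibitem{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants,
Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.

\bibitem{GN}
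P.~Gordan and M.~Noether, \emph{Ueber die algebraischen Formen, deren
Hesse'sche Determinante identisch verschwindet}, Math. Ann. \textbf{10} (1876),
547--568.

\bibitem{Horn}
J.~Horn, \emph{Ueber die Convergenz der hypergeometrischen Reihen zweier und
dreier Ver\"anderlichen}, Math. Ann. \textbf{34} (1889), 544--600.

\bibitem{Huh}
J.~Huh, \emph{Varieties with maximum likelihood degree one}, J. Algebr. Stat.
\textbf{5} (2014), 1--17. Numbering as in arXiv:1301.2732.

\bibitem{Kap}
M.~M.~Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in
terms of the logarithmic Gauss map}, Math. Ann. \textbf{290} (1991), 277--285.

\end{thebibliography}
\end{document}
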